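\documentclass{article}

\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\oDo}{\stackrel{d}{\longrightarrow}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\title{\Large A Short Proof of Bootstrap Consistency\\ for the Kaplan-Meier Estimator on the Whole Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short proof of Dobler's (2016) theorem that Efron's bootstrap is consistent for the Kaplan-Meier estimator on the entire support of the survival distribution.
The assumptions and the conclusion are unchanged.
A one-line recursion bounds the error of any weighted Kaplan-Meier estimator, path by path, by the errors of two weighted sample means.
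The passage from compact intervals to the whole line then needs only symmetrization and Doob's inequality for a finite sum with random signs.
The limit theorem of Gill (1983) and Ying (1989) is not used and follows from the same argument.
\end{abstract}

\section{Introduction}

The subject of this article is the bootstrap of \cite{efron81} for right-censored data, in which the observed pairs of time and censoring indicator are resampled with replacement.
Let $S$ be a continuous survival function and let $\tau=\inf\{t\ge 0: S(t)=0\}\in(0,\infty]$.
On an interval $[0,t]$ where the probability of being at risk stays positive, the validity of this bootstrap for the Kaplan-Meier estimator is classical; see \cite{akritas86}, \cite{lo86} and \cite{horvath87}.
Mean life-times, Lorenz curves and confidence bands for all of $S$ involve the full interval $[0,\tau]$.
There the classical proofs break down, because they divide by the size of a risk set that eventually becomes empty.

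Under an integrability condition on the censoring, \cite{gill83} obtained weak convergence on $[0,\tau]$ of the Kaplan-Meier process stopped at the largest observation, and \cite{ying89} removed the stopping.
\cite{dobler16} proved the bootstrap counterpart under the same condition.
His proof, the only one known to us, carries the continuous-time martingale arguments of Gill and Ying over to the bootstrap sample.

We start from the same classical result on compact intervals, but treat the tail differently.
The Kaplan-Meier estimator is compared with two unbiased linear estimators of $S$ that would be available if the censoring distribution were known.
The comparison is deterministic and holds for arbitrary weights on the observations.
It therefore covers the original and the bootstrap sample at once.
It also remains valid beyond the largest observation, and the resulting bound does not divide by the size of the risk set.

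The ingredients have antecedents.
The linear estimators use inverse probability of censoring weights; cf.\ \cite{robins92} and \cite{satten01}.
Our recursion is a one-step form of the Duhamel equation \citep{gill90}, written with the estimated survival function and the true censoring distribution.
In integrated form this is van der Laan's identity \citep{laan95,gill94}.
Closest in method are \cite{bitouze99}, who combine the Duhamel equation with empirical process theory to bound the Kaplan-Meier error multiplied by the censoring survival function.
What we add is to read the recursion as a convex combination started at a late time.
This bounds the tail of the error itself, for both samples, under exactly Gill's condition.

Section~\ref{sec:pre} fixes the notation and states the result on compact intervals.
Section~\ref{sec:main} contains the theorem and the two lemmata behind it.
Two by-products are given in Section~\ref{sec:app}, and Section~\ref{sec:disc} compares the proof with the original one.
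The proofs are collected in the Appendix.

\section{Preliminary Results}
\label{sec:pre}

Let $T_1,T_2,\dots$ be i.i.d.\ positive survival times with continuous survival function $S=1-F$.
Let $C_1,C_2,\dots$ be i.i.d.\ positive censoring times, independent of the $T_i$, with an arbitrary survival function $G$, and write $G_-(u)=P(C_1\ge u)$.
The data are $X_i=T_i\wedge C_i$ and $\delta_i=\ind\{T_i\le C_i\}$, $i\le n$.
The only further assumption is
\begin{equation}
\label{eq:cond}
 \kappa(0)<\infty, \qquad\text{where}\quad \kappa(t)=\int_t^\tau\frac{\dd F}{G_-}.
\end{equation}
It implies that $G>0$ on $[0,\tau)$ and that $\kappa(t)\to0$ as $t\uparrow\tau$.
Since $S$ is continuous, we may discard a null set and assume $0<X_i<\tau$ for all $i$.

By \emph{weights} we mean a vector $w=(w_1,\dots,w_n)$ of non-negative numbers with sum one.
With the convention $0/0=0$, the weighted Kaplan-Meier estimator on $[0,\tau]$ is
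\[
 S^w(s)=\prod_{u\le s}\bigl(1-\lambda(u)\bigr),\qquad
 \lambda(u)=\frac{\sum_i w_i\delta_i\ind\{X_i=u\}}{\sum_i w_i\ind\{X_i\ge u\}}\in[0,1].
\]
It is a step function which is constant from the largest observation onwards.
The weights $w_i=1/n$ give the Kaplan-Meier estimator $\wh S_n$.
Efron's bootstrap version $S_n^*$ corresponds to $w_i=M_i/n$, where $M_i$ counts how often the index $i$ occurs in $n$ draws with replacement from $\{1,\dots,n\}$.
In both cases $w$ is independent of the data and, because $\E M_i^2=2-1/n$,
\begin{equation}
\label{eq:weights}
 n\,\E\sum_{i=1}^n w_i^2\le 2.
\end{equation}
With a standard Brownian motion $B$, put
\[
 Z_n=\sqrt n(\wh S_n-S),\qquad Z_n^*=\sqrt n(S_n^*-\wh S_n),\qquad W=S\cdot(B\circ\sigma^2),
\]
where $\sigma^2(t)=\int_0^t \dd F/(S^2G_-)$ for $t<\tau$ and $W(\tau)=0$.
In terms of $A=-\log S$ and $H=SG$, this is the familiar $\sigma^2(t)=\int_0^t\dd A/H_-$.

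We write $\E$ for the expectation over data and weights together, and $\E^*$ for the conditional expectation given the data.
If $\tau=\infty$, the Skorohod space $D[0,\tau]$ is identified with $D[0,1]$ by an increasing change of time.
For $t\le\tau$, let $BL_t$ be the set of measurable maps $h:D[0,t]\to[-1,1]$ that are $1$-Lipschitz for the supremum norm.
Conditional convergence $Z_n^*\oDo W$ on $D[0,t]$ in probability means that
\[
 d_n(t):=\sup_{h\in BL_t}\bigl|\E^*h(Z_n^*)-\E h(W)\bigr|\longrightarrow0\quad\text{in probability}.
\]
Probabilities and expectations involving $d_n$ may be read as outer ones.
For a limit with continuous paths, the supremum norm and the Skorohod metric lead to the same notion of convergence.

The following classical statement is the only fact about the Kaplan-Meier estimator that we import.

\begin{lemma}[Compact intervals]
\label{lem:compact}
Let $t$ satisfy $S(t)G(t)>0$. Then $Z_n\oDo W$ on $D[0,t]$, and $d_n(t)\to0$ in probability.
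\end{lemma}

The first assertion goes back to \cite{breslow74} and the second to \cite{akritas86}.
For arbitrary $G$, see the delta-method treatment in \cite{gill89} or in Section~3.9 of \cite{vaart96}.
Under \eqref{eq:cond}, the lemma applies to every $t<\tau$.

\section{Main Results}
\label{sec:main}

Our aim is Theorem~1 of \cite{dobler16}.

\begin{thm}
\label{thm:main}
Under \eqref{eq:cond}, the process $W$ has almost surely continuous paths on $[0,\tau]$ and, conditionally on the data,
\[
 \sqrt n(S_n^*-\wh S_n)\oDo W\quad\text{on $D[0,\tau]$ in probability.}
\]
\end{thm}

In view of Lemma~\ref{lem:compact}, the task is to control the tail supremum
\[
 \|f\|_t=\sup_{t\le s<\tau}|f(s)|
\]
of the bootstrap process. Given weights $w$, define for $0\le s<\tau$
\[
 a(s)=\sum_{i=1}^n w_i\,\frac{\delta_i\ind\{X_i>s\}}{G_-(X_i)},\qquad
 b(s)=\sum_{i=1}^n w_i\,\frac{\ind\{X_i\ge s\}}{G_-(s)}.
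\]
Each fraction has mean $S(s)$, since $P(\delta_i=1\mid T_i)=G_-(T_i)$ and $P(X_i\ge s)=S(s)G_-(s)$.
Denote the combined tail error of these two weighted means by
\[
 R^w(t)=\|a-S\|_t+\|b-S\|_t.
\]
The first lemma involves no probability.

\begin{lemma}[Pathwise comparison]
\label{lem:path}
For every sample, all weights $w$ and all $t\in[0,\tau)$,
\[
 \|S^w-S\|_t\le|S^w(t)-S(t)|+2R^w(t).
\]
\end{lemma}

The second lemma concerns only sums of independent terms.

\begin{lemma}[Maximal inequality]
\label{lem:max}
If the weights $w$ are independent of the data, then, for all $t\in[0,\tau)$,
\[
 \E\bigl[R^w(t)^2\bigr]\le 512\,\kappa(t)\,\E\sum_{i=1}^n w_i^2.
\]
\end{lemma}

\begin{rem}
\textnormal{The true $G$ appears in $a$ and $b$ even for the bootstrap weights.
Thus $S_n^*$ is compared with $S$ under the joint law of data and weights, a device familiar from the proof of the bootstrap delta-method \citep[Section~3.9]{vaart96}.
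As a result, neither $G$ nor $\kappa$ has to be estimated.}
\end{rem}

\section{Applications}
\label{sec:app}

For confidence regions based on Theorem~\ref{thm:main}, we refer to Section~4 of \cite{dobler16}.
Here we record two consequences of the method.

\subsection*{The Kaplan-Meier Estimator Itself}

Equal weights give the whole-line limit theorem of \cite{gill83} and \cite{ying89}, together with a bound valid for every sample size.
We have not tried to optimize the constant.

\begin{cor}
\label{cor:km}
Under \eqref{eq:cond}, $Z_n\oDo W$ on $D[0,\tau]$ and, for all $n\ge1$,
\[
 \E\sup_{0\le s\le\tau}|\wh S_n(s)-S(s)|^2\le\frac{2048}{n}\int_0^\tau\frac{\dd F}{G_-}.
\]
\end{cor}

\subsection*{Other Resampling Weights}

The tail estimate uses the multinomial distribution only through \eqref{eq:weights}.

\begin{cor}
\label{cor:weights}
Assume \eqref{eq:cond}. For each $n$, let $w=w^{(n)}$ be weights independent of the data, with $\sup_n n\,\E\sum_i w_i^2<\infty$.
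If $\sqrt n(S^w-\wh S_n)\oDo W$ conditionally in probability on $D[0,t]$ for every $t<\tau$, then the same holds on $D[0,\tau]$.
\end{cor}

An example is the Bayesian bootstrap, where $w$ is uniform on the simplex and $n\,\E\sum_iw_i^2=2n/(n+1)$.
Its convergence on compact intervals follows from \cite{praestgaard93} by the delta-method.

\section{Discussion}
\label{sec:disc}

Both the present proof and that of \cite{dobler16} start from Lemma~\ref{lem:compact}, and both follow the truncation scheme of Theorem~3.2 in \cite{billingsley99}.
They differ in the tail estimate, which is the substance of the theorem.

The original estimate uses the bootstrap counting process martingales of \cite{akritas86}, their predictable variation and Lenglart's inequality.
It also uses bootstrap versions of three lemmata of \cite{gill83}, one of which rests on an inequality of \cite{wellner78}.
The resulting bound is an empirical version of $\kappa(t)$, whose convergence is deduced from the strong law of \cite{stute93}.
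A conditional truncation lemma, proved along subsequences, then gives the result for the stopped process.
A further argument after \cite{ying89} deals with times beyond the largest bootstrap observation.

Lemmata~\ref{lem:path} and~\ref{lem:max} replace these steps.
No stopping is needed, because the recursion behind Lemma~\ref{lem:path} remains true when the risk set is empty.
No subsequences are needed, because the bound in Lemma~\ref{lem:max} is non-random and holds for every $n$.
The proof also shows what Condition~\eqref{eq:cond} does: it makes the inverse censoring weight $1/G_-(X_1)$ square integrable.

\vspace{.5cm}
\noindent{\Large\textbf{Appendix}}

\appendix

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
For $0<u<\tau$, the definitions give
\[
 S^w(u)=(1-\lambda(u))\,S^w(u-),\qquad a(u)=a(u-)-\lambda(u)\,b(u).
\]
Subtracting, we obtain
\begin{equation}
\label{eq:rec}
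 (S^w-a)(u)=(1-\lambda(u))\,(S^w-a)(u-)+\lambda(u)\,\bigl(b(u)-a(u-)\bigr).
\end{equation}
So at each of its finitely many jumps, the step function $S^w-a$ moves to a convex combination of its previous value and $b(u)-a(u-)$.
For $u>t$ we have $|b(u)-a(u-)|\le R^w(t)$, since $S(u-)=S(u)$.
Induction over the jumps after $t$ yields
\[
 \|S^w-a\|_t\le\max\bigl\{|S^w(t)-a(t)|,\,R^w(t)\bigr\}\le|S^w(t)-S(t)|+R^w(t).
\]
It remains to add $\|a-S\|_t\le R^w(t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
By conditioning, we may take $w$ to be non-random.
Put $V_i=\ind\{X_i\ge t\}/G_-(X_i)$.
As for any $p$-value, $P(G_-(C_1)<y)\le y$ for $y>0$.
Since $1/G_-(X_1)$ is the minimum of $1/G_-(T_1)$ and $1/G_-(C_1)$,
\[
 \E\bigl[G_-(X_1)^{-2}\bigm| T_1\bigr]
 =\int_0^{1/G_-(T_1)}2z\,P\bigl(G_-(C_1)<1/z\bigr)\,\dd z\le\frac{2}{G_-(T_1)}.
\]
Multiplying by $\ind\{T_1\ge t\}\ge\ind\{X_1\ge t\}$ and taking expectations gives
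\begin{equation}
\label{eq:moment}
 \E V_1^2\le2\kappa(t).
\end{equation}

For $t\le s<\tau$, write
\[
 b(s)=\sum_i w_iV_i\,\varphi_s(X_i),\qquad \varphi_s(x)=\ind\{x\ge s\}\frac{G_-(x)}{G_-(s)}.
\]
The function $\varphi_s$ takes values in $[0,1]$, and its level sets $\{\varphi_s>y\}$ are intervals.
The process $a$ has a representation with the same two properties, with $\delta_iV_i$ in place of $V_i$ and $\varphi_s(x)=\ind\{x>s\}$.
We treat $b$; the argument for $a$ is identical.
All suprema below are measurable by one-sided continuity in $s$.

We use the standard symmetrization.
Let $b'$ be computed from an independent copy of the data, and let $\varepsilon_1,\dots,\varepsilon_n$ be independent fair signs, independent of both samples.
We have $\E b'=S$, and the $n$ summands of $b-b'$ are independent symmetric processes, so multiplying them by the signs does not change their joint law.
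Jensen's inequality and the triangle inequality therefore give
\begin{equation}
\label{eq:symm}
 \E\|b-S\|_t^2\le\E\|b-b'\|_t^2\le4\,\E\sup_{t\le s<\tau}\Bigl|\sum_i\varepsilon_iw_iV_i\,\varphi_s(X_i)\Bigr|^2.
\end{equation}
Now fix the data, relabel the indices so that $X_1\le\dots\le X_n$, and let $U_k=\sum_{i\le k}\varepsilon_iw_iV_i$ for $0\le k\le n$. Then
\[
 \Bigl|\sum_i\varepsilon_iw_iV_i\,\varphi_s(X_i)\Bigr|
 =\Bigl|\int_0^1\sum_{i:\,\varphi_s(X_i)>y}\varepsilon_iw_iV_i\;\dd y\Bigr|
 \le2\max_k|U_k|,
\]
because each inner sum runs over consecutive indices.
By Doob's $L^2$-inequality, the mean of $\max_kU_k^2$ over the signs is at most $4\sum_iw_i^2V_i^2$.
With \eqref{eq:moment} and \eqref{eq:symm}, this yields
\[
 \E\|b-S\|_t^2\le64\,\E V_1^2\sum_iw_i^2\le128\,\kappa(t)\sum_iw_i^2.
\]
The same bound holds for $a$, and $R^w(t)^2\le2\|a-S\|_t^2+2\|b-S\|_t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
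For $t<\tau$, put $\eta(t)=S(t)\sigma(t)+64\sqrt{\kappa(t)}$.
By \eqref{eq:cond} and dominated convergence,
\[
 S(t)^2\sigma^2(t)=\int_0^t\frac{S(t)^2}{S(u)^2}\,\frac{\dd F(u)}{G_-(u)}\longrightarrow0\qquad\text{as }t\uparrow\tau,
\]
and hence $\eta(t)\to0$.

Fix $t<\tau$.
Both $Z_n$ and $Z_n+Z_n^*$ are of the form $Z=\sqrt n(S^w-S)$ with weights satisfying \eqref{eq:weights}.
For either of them, Lemmata~\ref{lem:path} and~\ref{lem:max} give
\[
 \E[1\wedge\|Z\|_t]\le\E[1\wedge|Z(t)|]+64\sqrt{\kappa(t)}.
\]
By Lemma~\ref{lem:compact} and bounded convergence, $\E[1\wedge|Z_n(t)|]$ and $\E[1\wedge|Z_n^*(t)|]$ both tend to $\E[1\wedge|W(t)|]\le S(t)\sigma(t)$.
Thus the right-hand side has upper limit at most $\eta(t)$ for $Z=Z_n$, and at most $2\eta(t)$ for $Z=Z_n+Z_n^*$.
By the triangle inequality,
\begin{equation}
\label{eq:tails}
 \limsup_{n\to\infty}\E[1\wedge\|Z_n\|_t]\le\eta(t),\qquad
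 \limsup_{n\to\infty}\E[1\wedge\|Z_n^*\|_t]\le3\eta(t).
\end{equation}
The first bound and Lemma~\ref{lem:compact} show that $\E[1\wedge\sup_{[t,t']}|W|]\le\eta(t)$ whenever $t<t'<\tau$.
Letting $t'\uparrow\tau$, we get
\begin{equation}
\label{eq:tailW}
 \E[1\wedge\|W\|_t]\le\eta(t).
\end{equation}
As $\|W\|_t$ is non-increasing in $t$, it tends to zero almost surely as $t\uparrow\tau$.
So $W$, which is continuous on $[0,\tau)$, is continuous at $\tau$ as well.

Finally, let $h\in BL_\tau$.
The map $f\mapsto h(f(\cdot\wedge t))$ defines an element of $BL_t$.
If $f\in D[0,\tau]$ is continuous at $\tau$, as the paths of $Z_n$, $Z_n^*$ and $W$ are, then
\begin{equation}
\label{eq:trunc}
 |h(f)-h(f(\cdot\wedge t))|\le2\,(1\wedge\|f\|_t).
\end{equation}
Consequently,
\[
 d_n(\tau)\le d_n(t)+2\,\E^*[1\wedge\|Z_n^*\|_t]+2\,\E[1\wedge\|W\|_t].
\]
Here $\E d_n(t)\to0$ by Lemma~\ref{lem:compact}, since $d_n(t)\le2$.
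Taking expectations and using \eqref{eq:tails} and \eqref{eq:tailW}, we find $\limsup_n\E d_n(\tau)\le8\eta(t)$.
Letting $t\uparrow\tau$ shows that $d_n(\tau)\to0$ in mean, and hence in probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:km}]
For $h\in BL_\tau$ and $t<\tau$, Lemma~\ref{lem:compact} and \eqref{eq:tails}--\eqref{eq:trunc} give $\limsup_n|\E h(Z_n)-\E h(W)|\le4\eta(t)$.
Letting $t\uparrow\tau$ proves the convergence.
For the moment bound, apply Lemmata~\ref{lem:path} and~\ref{lem:max} with $t=0$ and $w_i=1/n$, and note that $\wh S_n(0)=S(0)=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
Let $K\ge1$ be an upper bound for $n\,\E\sum_iw_i^2$.
Repeat the proof of Theorem~\ref{thm:main} with $Z_n^*=\sqrt n(S^w-\wh S_n)$ and with $64\sqrt K$ in place of $64$.
The assumed convergence takes the place of the second assertion of Lemma~\ref{lem:compact}.
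\end{proof}

\end{document}
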